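\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\MA}{MA}
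\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title{Sharp bounds for the Mahler measure of exact polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guilloux and March\'e showed that $2\pi$ times the Mahler measure of an irreducible exact polynomial is at least the amplitude of its volume function. We refine this inequality to an identity involving the level curves of the volume function, and prove a sharp reverse inequality. We then determine, for every Newton polygon, the largest Mahler measure of a normalized exact polynomial. It is an explicit sum of dilogarithms, bounded by a sharp constant times the area of the polygon. We also prove in every genus that finitely many exact polynomials have a given Newton polygon and given side polynomials, and we give applications to $A$-polynomials.
\end{abstract}

\maketitle

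\section*{Introduction}

An irreducible polynomial $P\in\C[X^{\pm1},Y^{\pm1}]$ is called \emph{exact} when the form
\[\eta=\log|y|\,d\arg x-\log|x|\,d\arg y\]
has a primitive $V$, the \emph{volume function}, on the curve $P=0$. A general polynomial is exact when its irreducible factors are. The $A$-polynomials of 3-manifolds have this property \cite{CCGLS}. The Mahler measure
\[m(P)=\frac1{(2\pi)^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{i\alpha},e^{i\beta})|\,d\alpha\,d\beta\]
of an exact polynomial can be expressed through values of $V$, as in the computations of Smyth \cite{Smyth} and of Boyd and Rodriguez-Villegas \cite{BRV}. Guilloux and March\'e \cite{GM} turned this into a closed formula and deduced, for irreducible $P$, the inequality
\begin{equation}\label{eq:GM}
2\pi m(P)\ge\max V-\min V.
\end{equation}
Here and in the rest of the introduction, the Newton polygon $\Delta$ of $P$ has non-empty interior and $P$ is scaled so that its corner coefficients have modulus 1.

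In this article we compute the gap in \eqref{eq:GM} and find the optimal upper bound for $m(P)$. Our starting point is that the map $\mu=(\log|x|,\log|y|)$ turns monotonically around the origin along the level curves of $V$. For a regular level $V=t$, let $b(t)$ be its number of components and $N(t)$ its total number of turns. In Section \ref{s:levels} we prove:

\begin{theorem*}
If $P$ is irreducible and exact, then
\[2\pi m(P)=\int_{\min V}^{\max V}N(t)\,dt\quad\text{and}\quad1\le b(t)\le N(t)\le2\area(\Delta).\]
In particular
\[\max V-\min V\le\int_{\min V}^{\max V}b(t)\,dt\le2\pi m(P)\le2\area(\Delta)(\max V-\min V).\]
\end{theorem*}

The integral of $b$ is the total length of the Reeb graph of $V$. For $P=1+X^p+Y^q$ the last two inequalities are equalities, while the two sides of \eqref{eq:GM} differ by a factor $pq$. The proof relies on the observation, made in \cite{GM}, that the gradient lines of $V$ project to rays. It treats all intersections of the curve with the unit torus at once, transverse or not.

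Our main result, proved in Section \ref{s:upper}, bounds both sides of \eqref{eq:GM} in terms of $\Delta$ alone. Let $e_1,\dots,e_n$ be the edge vectors of $\Delta$ in counterclockwise order, let $D$ be the Bloch--Wigner dilogarithm, and set
\[\cV(\Delta)=\max\sum_{j<k}\det(e_j,e_k)\,D(\zeta_k/\zeta_j),\]
where $\zeta_1,\dots,\zeta_n$ range over cyclically ordered points of the unit circle. Let $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem*}
Every exact polynomial satisfies
\[2\pi m(P)\le\cV(\Delta)\le4v_3\area(\Delta).\]
The first inequality is an equality exactly when the amoeba of $P$ has maximal area, and the second exactly when $\Delta$ is a triangle. If $\Delta$ is centrally symmetric, then $\cV(\Delta)\le v_8\area(\Delta)$, with equality exactly for parallelograms. Moreover, every lattice polygon $\Delta$ is the Newton polygon of an irreducible exact polynomial with
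\[\max V-\min V=2\pi m(P)=\cV(\Delta).\]
\end{theorem*}

Thus Smyth's polynomial $1+X+Y$ has the largest Mahler measure per unit of area among all exact polynomials. The link between exactness and this bound is that the amoeba of an exact polynomial is star-shaped (Theorem \ref{etoile}). We combine this with the inequality of Passare and Rullg\aa rd \cite{PR} for the Monge--Amp\`ere measure of the Ronkin function.

The extremal curves are not new: they are Harnack curves of genus zero, see Mikhalkin and Rullg\aa rd \cite{MR} and Kenyon and Okounkov \cite{KO}. Their Mahler measures are the free energies of isoradial dimer models, which Kenyon \cite{Ken} expressed through hyperbolic volumes; see also \cite{Zah}. Kenyon and Okounkov use the Monge--Amp\`ere equation and a maximum principle to compare Harnack curves with each other. Here we compare them with all exact curves. To bound $\cV(\Delta)$ by the area we use Mahler's method of sliding a vertex \cite{Mah}. A reduction of polygons to triangles was recently carried out by Gu \cite{Gu} for the Monge--Amp\`ere eigenvalue.

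In Section \ref{s:finite} we turn to the finiteness problem. Guilloux and March\'e proved a finiteness theorem for polygons with one interior lattice point and simple side roots, and expected finiteness to hold in every genus \cite[Introduction and Section 4]{GM}. We confirm this, with no hypothesis on the singularities or on the side polynomials.

\begin{theorem*}
For every lattice polygon $\Delta$ there is an integer $n(\Delta)$ such that at most $n(\Delta)$ exact polynomials have Newton polygon $\Delta$ and prescribed coefficients on $\partial\Delta$.
\end{theorem*}

The boundary coefficients have to be prescribed, since $1+X+Y+cXY$ is exact whenever $|c|=1$. The proof extends the first variation computed in \cite{GM} to singular curves of any genus, and passes from rigidity to finiteness through a theorem of Cluckers and Miller \cite{CM}. It does not give a value for $n(\Delta)$.

Section \ref{s:A} contains two applications to $A$-polynomials. One of them is an upper bound for hyperbolic volume by the area of a Newton polygon.

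\section{Exact polynomials and their amoebas}\label{s:prelim}

Let $P$ be irreducible. We write $\widehat C$ for the smooth projective model of the curve $P=0$ and $\overline C\subset\widehat C$ for the set of points where $x$ and $y$ have neither a zero nor a pole. The other points are called \emph{ideal}. At an ideal point, the orders $(p,q)$ of $x$ and $y$ form an inner normal vector to a side of $\Delta$, and the value of $y^p/x^q$ is a power of a root of the corresponding side polynomial. Every side occurs in this way.

We use the following facts from \cite[Sections 1 and 3]{GM}. If $P$ is exact, then $V$ is real analytic on $\overline C$ and continuous on $\widehat C$. The roots of the side polynomials of an exact polynomial have modulus 1, so its corner coefficients all have the same modulus. We call it \emph{normalized} when this modulus is 1.

The \emph{amoeba} $\cA$ of a polynomial is the image of its zero set by $\mu=(u,v)=(\log|x|,\log|y|)$. It is a closed subset of $\R^2$. If $P$ is irreducible and exact and $\Delta$ is a segment, then the curve has equation $x^py^q=c$ with $|c|=1$. In that case $V$ is constant and $\cA$ is a line through the origin.

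Let $(\rho,\phi)$ be the polar coordinates of $\mu$, defined on the open set $U=\{z\in\overline C,\ \mu(z)\ne0\}$. Near an ideal point with local coordinate $\tau$ we have
\begin{equation}\label{eq:ideal}
\mu=(p,q)\log|\tau|+O(1),
\end{equation}
so $\phi$ has a limit there. The following lemma is a form of the computation of $\star\eta$ in \cite[Section 2]{GM}.

\begin{lemma}\label{polaire}
Let $P$ be irreducible and exact, with $\inter\Delta\neq\emptyset$. Then $dV$ vanishes on $\overline C\setminus U$. At a point of $U$, either $dV=d\phi=0$ or $dV\wedge d\phi>0$. The second case holds on a dense open subset of $\overline C$.
\end{lemma}

\begin{proof}
The first claim is clear from the definition of $\eta$. Let $\star$ be the Hodge star of $\overline C$. Since $d\arg x=\star du$ and $d\arg y=\star dv$, we have on $U$
\[dV=\star(v\,du-u\,dv)=-\rho^2\star d\phi,\qquad dV\wedge d\phi=\rho^2\,d\phi\wedge\star d\phi.\]
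This gives the alternative. If $dV$ vanished on an open set, a non-trivial real combination of $u$ and $v$ would vanish on a smaller open set, hence everywhere by harmonicity. By \eqref{eq:ideal}, all the sides of $\Delta$ would then be parallel, which is not the case.
\end{proof}

It is proved in \cite{GM} that the amoeba of an exact polynomial contains the origin. We need the following stronger statement.

\begin{theorem}\label{etoile}
The amoeba of an exact polynomial is star-shaped with respect to the origin. In particular, its complement has no bounded component.
\end{theorem}

\begin{proof}
We may suppose that $P$ is irreducible and $\inter\Delta\ne\emptyset$. Call a direction $\alpha$ good if it is a regular value of $\phi:U\to\R/2\pi\mathbb Z$ and is not the limit of $\phi$ at an ideal point. Almost every direction is good, by Sard's theorem.

Let $\alpha$ be good and let $\Gamma$ be a component of the 1-manifold $\phi^{-1}(\alpha)$. By Lemma \ref{polaire}, $V|_\Gamma$ has no critical point, so $\Gamma$ is not compact. Since $\Gamma$ is closed in $U$ and does not accumulate at an ideal point, it accumulates at a point where $\rho=0$. Hence $\rho(\Gamma)$ is an interval with infimum $0$, and the segment $[0,\mu(z)]$ lies in $\cA$ for every $z\in\Gamma$.

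As $\phi$ is a submersion on a dense open set, the points $z$ for which $\phi(z)$ is good are dense in $\overline C$. We conclude because $\cA$ is closed.
\end{proof}

\section{Mahler measure and levels of the volume function}\label{s:levels}

In this section $P$ is irreducible, exact and normalized, and $\inter\Delta\ne\emptyset$. We first express $m(P)$ through the level curves of $V$, and then estimate each level.

\subsection{A formula for the Mahler measure}

We call $t\in[\min V,\max V]$ \emph{regular} if $V^{-1}(t)$ contains no ideal point and no critical point. The regular values form an open set of full measure in this interval. For such a value, $V^{-1}(t)$ is a union of $b(t)\ge1$ circles, since $\widehat C$ is connected. By Lemma \ref{polaire} these circles lie in $U$, and
\[\phi:V^{-1}(t)\to\R/2\pi\mathbb Z\]
is a local diffeomorphism, hence a covering.

\begin{definition}
We denote by $N(t)$ the number of sheets of this covering.
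\end{definition}

The functions $b$ and $N$ are locally constant on the set of regular values, and $b\le N$.

\begin{theorem}\label{formule}
We have $\displaystyle 2\pi m(P)=\int_{\min V}^{\max V}N(t)\,dt$.
\end{theorem}

\begin{proof}
The leading coefficient of $P$ with respect to $Y$ comes from a corner or a side of $\Delta$, so its Mahler measure is $0$. Jensen's formula, applied as in \cite{BRV,GM}, gives
\[2\pi m(P)=\int_0^{2\pi}\sum_{z\in\overline C,\ x(z)=e^{i\alpha}}\log^+|y(z)|\,d\alpha.\]
Let $\Gamma=\{u=0,\ v>0\}=\phi^{-1}(\pi/2)$. Away from the finitely many ramification points of $x$, this is a 1-manifold with local coordinate $\arg x$, on which $dV=v\,d\arg x$. The integral above is therefore
\[\int_\Gamma|dV|=\int_\R\card\big(\Gamma\cap V^{-1}(t)\big)\,dt.\]
For regular $t$, the set $\Gamma\cap V^{-1}(t)$ is a fibre of the covering, so it has $N(t)$ elements.
\end{proof}

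\subsection{Two inequalities}

Set $\kappa(\Delta)=\frac12\area(\Delta-\Delta)-\area(\Delta)$. The inequality $\area(\Delta-\Delta)\le6\area(\Delta)$, see \cite{RS}, shows that $\kappa(\Delta)\le2\area(\Delta)$. If $\Delta$ is centrally symmetric, then $\kappa(\Delta)=\area(\Delta)$.

\begin{lemma}\label{feuillets}
For every regular value $t$ we have $N(t)\le\kappa(\Delta)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the surface obtained from $\{V\ge t\}$ by removing small open discs around its ideal points. By \eqref{eq:ideal}, the winding number of $\mu$ around the origin is zero along the boundary of each disc. Since $dV\wedge d\phi>0$ along $V^{-1}(t)$, the remaining components of $\partial\Sigma$ all turn in the same direction. The winding number of $\mu|_{\partial\Sigma}$ around any point $w$ near the origin is thus $\pm N(t)$. If $w$ is a regular value of $\mu$, it has at least $N(t)$ preimages in $\inter\Sigma$. The same argument applies to $\{V\le t\}$, so $\card\mu^{-1}(w)\ge2N(t)$.

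For the opposite estimate we use the classical count of points in a fibre of $\mu$. The points of $\mu^{-1}(w)$ satisfy
\[P(x,y)=0,\qquad\overline P(e^{2w_1}/x,e^{2w_2}/y)=0,\]
where $\overline P$ has the conjugate coefficients. These two irreducible curves coincide for at most one $w$. Indeed, otherwise the first one would be invariant under a non-trivial element of $\R_{>0}^2$, and $\Delta$ would be a segment. Choose $w$ so that they are distinct and so that $w$ is not the image of a singular point. By Bernstein's theorem \cite{Ber}, they have at most $\area(\Delta-\Delta)-2\area(\Delta)=2\kappa(\Delta)$ common points in $(\C^*)^2$.
\end{proof}

Integrating $1\le b\le N\le\kappa(\Delta)$, we obtain:

\begin{theorem}\label{inegalites}
We have
\[\max V-\min V\le\int_{\min V}^{\max V}b(t)\,dt\le2\pi m(P)\le\kappa(\Delta)(\max V-\min V).\]
\end{theorem}

\begin{coro}
Equality holds in \eqref{eq:GM} if and only if $N(t)=1$ for every regular $t$. In that case $V$ has at most one strict local maximum and at most one strict local minimum.
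\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{formule}, since $N$ is locally constant. Suppose that $z\ne z'$ are strict local maxima with $V(z)\le V(z')$. For regular $t$ slightly below $V(z)$, the set $\{V>t\}$ is disconnected. Each component has its own boundary circle, so $N(t)\ge b(t)\ge2$. Minima are treated in the same way.
\end{proof}

\begin{example}
Let $P=1+X^p+Y^q$ with $p,q\ge1$. Then $V=-D(-x^p)/pq$ has amplitude $2v_3/pq$. A non-zero regular level of $D$ lies in the upper or lower half-plane, over which the map $(x,y)\mapsto-x^p$ is a trivial covering of degree $pq$. Hence $b(t)\ge pq=\kappa(\Delta)$ for regular $t$. The last two inequalities of Theorem \ref{inegalites} are equalities, and we recover Smyth's value $2\pi m(P)=2v_3$.
\end{example}

\section{The largest Mahler measure for a given polygon}\label{s:upper}

We first study the quantity $\cV(\Delta)$ for its own sake. We then identify $\cV(\Delta)/2\pi$ with the depth of the solution of a Monge--Amp\`ere equation on $\Delta$, and compare this solution with the Legendre transform of the Ronkin function.

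Recall that $D$ is continuous on $\P^1(\C)$, vanishes on $\P^1(\R)$, and satisfies $D(1/(1-z))=D(z)=-D(1/z)$ and
\begin{equation}\label{eq:dD}
dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z.
\end{equation}
In particular $\frac d{d\theta}D(e^{i\theta})=-\log|1-e^{i\theta}|$. We have $2v_3=3D(e^{2i\pi/3})$ and $v_8=4D(i)$.

\subsection{The volume of a polygon}

Let $\Delta$ be a convex polygon with $n\ge3$ vertices, not necessarily integral. Let $e_1,\dots,e_n$ be its edge vectors in counterclockwise order and put $d_{jk}=\det(e_j,e_k)$.

\begin{definition}
A \emph{configuration} is a family $\zeta_k=e^{i\theta_k}$ with $\theta_1\le\dots\le\theta_n\le\theta_1+2\pi$. We set
\[S_\Delta(\zeta)=\sum_{j<k}d_{jk}D(\zeta_k/\zeta_j),\qquad\cV(\Delta)=\max_\zeta S_\Delta(\zeta).\]
\end{definition}

Each term of the sum is symmetric in $j$ and $k$, so the choice of the first edge does not matter.

\begin{lemma}\label{critique}
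We have $\cV(\Delta)>0$. In a maximizing configuration the points are distinct and satisfy
\begin{equation}\label{eq:crit}
\sum_{k\ne j}d_{jk}\log|\zeta_j-\zeta_k|=0\qquad(1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Placing $\zeta_1$, $\zeta_2$ and $\zeta_3=\dots=\zeta_n$ at the cube roots of unity gives $S_\Delta=2v_3d_{12}>0$. So the points of a maximizing configuration are not all equal. If two of them coincide, we can relabel cyclically so that $\theta_1=\dots=\theta_j<\theta_{j+1}$ and $\theta_n<\theta_1+2\pi$, with $2\le j\le n-1$. Increasing $\theta_j$ by $\epsilon$ changes $S_\Delta$ by
\[\det(e_1+\dots+e_{j-1},e_j)\,\epsilon\log(1/\epsilon)+O(\epsilon).\]
The determinant is twice the area of a triangle formed by three distinct vertices of $\Delta$ in counterclockwise order. It is positive, which contradicts maximality. The points are therefore distinct, and \eqref{eq:crit} is the equation $\partial S_\Delta/\partial\theta_j=0$.
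\end{proof}

\begin{proposition}\label{aire}
We have $\cV(\Delta)\le4v_3\area(\Delta)$, with equality exactly for triangles. If $\Delta$ is centrally symmetric, then $\cV(\Delta)\le v_8\area(\Delta)$, with equality exactly for parallelograms.
\end{proposition}

\begin{proof}
For a triangle or a parallelogram, \eqref{eq:crit} says that the chords $|\zeta_{k+1}-\zeta_k|$ are equal. The maximizing configurations are then the regular ones, and their values are $2\area(\Delta)\cdot3D(e^{2i\pi/3})$ and $\area(\Delta)\cdot4D(i)$ respectively. This gives the equality cases.

We prove the first strict inequality by induction on $n\ge4$. Fix a maximizing configuration $\zeta$. Put $f=e_2+e_3$ and replace $e_2,e_3$ with $e_2+\tau f$, $e_3-\tau f$. This slides one vertex parallel to the diagonal joining its neighbours, so it preserves the area and $d_{23}$. Since $\det(e_1,f)>0$ and $\det(f,e_4)>0$, the polygon remains convex for $\tau$ in a compact interval $[\tau_-,\tau_+]$ with $\tau_-<0<\tau_+$. At $\tau_-$ the first two edges point in the same direction, and at $\tau_+$ the third and fourth do.

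All edges vary by multiples of $f$, so each $d_{jk}$ is an affine function of $\tau$. Hence $S_\Delta(\zeta)$ is at most the value of the same sum at one of the endpoints. There, two consecutive edges have the form $ce$ and $(1-c)e$ with $0<c<1$. Merging them gives a polygon $\Delta'$ with $n-1$ vertices and the same area as $\Delta$, and we get
\[S_\Delta(\zeta)\le c\,S_{\Delta'}(\zeta')+(1-c)\,S_{\Delta'}(\zeta''),\]
where $\zeta'$ and $\zeta''$ are obtained by deleting one or the other of the two corresponding points. By induction, $S_{\Delta'}(\zeta')$ and $S_{\Delta'}(\zeta'')$ are at most $4v_3\area(\Delta)$. If both were equal to this bound, then $\Delta'$ would be a triangle and both configurations would be regular. This is impossible, as they differ in exactly one point.

If $\Delta$ is centrally symmetric with $n=2r\ge6$, we slide the opposite vertex at the same time, keeping $e_{r+2}=-e_2$ and $e_{r+3}=-e_3$. This does not affect $e_1$ or $e_4$, and each $d_{jk}$ is still affine in $\tau$. At an endpoint two pairs of edges merge, giving a symmetric polygon $\Delta'$ with $n-2$ vertices. We bound $S_\Delta(\zeta)$ by a convex combination, with positive weights, of four values of $S_{\Delta'}$. Two of the four configurations differ in exactly one point, and we conclude as before.
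\end{proof}

\subsection{A Monge--Amp\`ere equation}

The function $\sigma$ below is known in the theory of dimers as a surface tension. We give a direct construction, as we need its minimum.

\begin{proposition}\label{sigma}
There is a continuous convex function $\sigma$ on $\Delta$, smooth in the interior, such that
\[\det\hess\sigma=\pi^2,\qquad\sigma|_{\partial\Delta}=0,\qquad\min\sigma=-\cV(\Delta)/2\pi.\]
\end{proposition}

\begin{proof}
Fix a maximizing configuration $\zeta$. For a complex variable $t$, write $l_k=\log|t-\zeta_k|$ and $a_k=\arg(t-\zeta_k)$, and set
\[L=\sum_kl_ke_k,\qquad A=\sum_ka_ke_k,\qquad W(t)=\sum_{j<k}d_{jk}D\Big(\frac{t-\zeta_j}{\zeta_k-\zeta_j}\Big).\]
The function $W$ is continuous on $\P^1(\C)$, with $W(\infty)=0$ and $W(0)=\cV(\Delta)$. By \eqref{eq:dD},
\[dD\Big(\frac{t-\zeta_j}{\zeta_k-\zeta_j}\Big)=l_j\,da_k-l_k\,da_j+\log|\zeta_j-\zeta_k|\,(da_j-da_k).\]
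When we sum, the last terms cancel by \eqref{eq:crit}, and we find
\begin{equation}\label{eq:dW}
dW=\det(L,dA).
\end{equation}
Since $\sum e_k=0$, the involution $t\mapsto1/\bar t$ preserves $L$ and changes the sign of $dA$. So $W(t)+W(1/\bar t)$ is constant, and $W=\cV(\Delta)/2$ on the unit circle.

Choose continuous branches of the $a_k$ on the open unit disc. The boundary value of $a_k$ has derivative $1/2$ away from $\zeta_k$ and jumps by $-\pi$ at $\zeta_k$. Thus, for a suitable constant $h_0$, the bounded harmonic map $h=h_0-A/\pi$ sends the successive arcs between the $\zeta_k$ to the successive vertices of $\Delta$. By the Rad\'o--Kneser--Choquet theorem for step functions \cite[Chapters 3 and 4]{Dur}, such a map is a diffeomorphism from the open disc onto $\inter\Delta$. Define
\[\sigma=\frac1\pi\Big(\frac{\cV(\Delta)}2-W\circ h^{-1}\Big).\]
This function extends continuously by $0$ to $\partial\Delta$.

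By \eqref{eq:dW} we have $d(\sigma\circ h)=\det(L,dh)$. This means that $(\nabla\sigma)\circ h=JL$, where $J$ is the rotation by $\pi/2$. The harmonic conjugates $L$ and $A$ have the same Jacobian, so $\det\hess\sigma=\pi^2$. Hence $\sigma$ is either convex or concave. As it vanishes on the boundary and $\sigma(h(0))=-\cV(\Delta)/2\pi<0$, it is convex. Finally $L(0)=0$, so $h(0)$ is its minimum point.
\end{proof}

\subsection{The Ronkin function}

Let $\lambda$ be the Lebesgue measure on $\R^2$. The Monge--Amp\`ere measure of a convex function $f$ is defined by $\MA(f)(E)=\lambda(\partial f(E))$, where $\partial f$ is the subdifferential. It has density $\det\hess f$ when $f$ is $C^2$. We use the \emph{comparison principle} \cite[Theorem 1.4.6]{Gut}: if $f,g$ are continuous and convex on a convex body $K$, with $\MA(f)\le\MA(g)$ in $\inter K$ and $f\ge g$ on $\partial K$, then $f\ge g$ on $K$.

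Let $P$ be exact and normalized, possibly reducible, with $\inter\Delta\ne\emptyset$. Its Ronkin function is $R(w)=m\big(P(e^{w_1}X,e^{w_2}Y)\big)$. For any Laurent polynomial in two variables, this function is convex, is affine on each component of $\R^2\setminus\cA$, and satisfies
\begin{equation}\label{eq:PR}
\MA(R)\ge\pi^{-2}\lambda\quad\text{on }\cA.
\end{equation}
We refer to \cite{PR} and \cite[Section 3]{MR} for these results. Let $R^*(\xi)=\sup_w(\langle\xi,w\rangle-R(w))$ be the Legendre transform of $R$.

\begin{lemma}\label{legendre}
The function $R^*$ is continuous on $\Delta$, vanishes on $\partial\Delta$ and has minimum $-m(P)$. On $\inter\Delta$, the measure $\MA(R^*)$ is at most $\pi^2\lambda$ and has total mass $\lambda(\cA)$.
\end{lemma}

\begin{proof}
Let $H(w)=\max_{\xi\in\Delta}\langle\xi,w\rangle$. A Mahler measure is at least the logarithm of the modulus of any corner coefficient, so $R\ge H$. The triangle inequality shows that $R-H$ is bounded above. Hence $R^*$ is finite exactly on $\Delta$, where it is non-positive, and all subgradients of $R$ lie in $\Delta$. By duality, $\min R^*=-R(0)=-m(P)$.

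Let $\nu$ be an outer normal to a side of $\Delta$. As $\tau\to+\infty$, the polynomial $e^{-\tau H(\nu)}P(e^{\tau\nu_1}X,e^{\tau\nu_2}Y)$ tends to the part of $P$ supported on that side, whose Mahler measure is $0$. Fatou's lemma gives $\limsup(R(\tau\nu)-\tau H(\nu))\le0$. For $\xi$ on the side we have $R^*(\xi)\ge\tau H(\nu)-R(\tau\nu)$, so $R^*(\xi)=0$. Being non-positive and lower semicontinuous, $R^*$ is then continuous at the points of $\partial\Delta$. It is continuous in the interior by convexity.

For a Borel set $E\subset\Delta$, let $G_E$ be the set of points where $R$ is differentiable with gradient in $E$. By \eqref{eq:PR},
\begin{equation}\label{eq:GE}
\lambda(G_E\cap\cA)\le\pi^2\lambda(\nabla R(G_E))\le\pi^2\lambda(E).
\end{equation}
Suppose now that $E\subset\inter\Delta$. The conditions $w\in\partial R^*(\xi)$ and $\xi\in\partial R(w)$ are equivalent and $R$ is differentiable almost everywhere, so $\MA(R^*)(E)=\lambda(G_E)$. We claim that $G_E\subset\cA$. If $w\notin\cA$ and $\xi=\nabla R(w)$, then $R-\langle\xi,\cdot\rangle$ is constant on the component of $\R^2\setminus\cA$ containing $w$. This component is unbounded by Theorem \ref{etoile}. Since $R\ge H$, this forces $\xi\notin\inter\Delta$, and the claim follows.

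Now \eqref{eq:GE} gives $\MA(R^*)\le\pi^2\lambda$. Applied to $E=\partial\Delta$, it also shows that almost every point of $\cA$ lies in $G_{\inter\Delta}$. This gives the total mass.
\end{proof}

\subsection{The optimal bound}

We can now compare $R^*$ with $\sigma$.

\begin{theorem}\label{majoration}
Let $P$ be exact and normalized, with $\inter\Delta\ne\emptyset$. Then
\[2\pi m(P)\le\cV(\Delta),\]
with equality if and only if $\lambda(\cA)=\pi^2\area(\Delta)$.
\end{theorem}

By \cite[Theorem 1]{MR}, a curve whose amoeba has this area is a translate of a possibly singular Harnack curve.

\begin{proof}
By Proposition \ref{sigma}, Lemma \ref{legendre} and the comparison principle, we have $R^*\ge\sigma$ on $\Delta$. Taking minima gives the inequality. If $\lambda(\cA)=\pi^2\area(\Delta)$, then $\MA(R^*)=\pi^2\lambda$ by Lemma \ref{legendre}. In that case $R^*=\sigma$ and equality holds.

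Conversely, suppose that equality holds. The set $Z=\{\xi\in\inter\Delta,\ R^*(\xi)=\sigma(\xi)\}$ is closed in $\inter\Delta$ and contains the minimum points of $R^*$. Let us show that it is open. Take $\xi\in Z$ and a closed disc $B\subset\inter\Delta$ centred at $\xi$, and suppose that $R^*-\sigma$ is not identically zero on $\partial B$. Choose a non-zero smooth function $\psi_0$ on $\partial B$ with $0\le\psi_0\le R^*-\sigma$. For $\delta\ge0$, let $\psi\in C^2(B)$ solve the linear elliptic problem
\[\operatorname{tr}\big((\hess\sigma)^{-1}\hess\psi\big)=\delta,\qquad\psi|_{\partial B}=\psi_0.\]
For $\delta=0$ the strong maximum principle gives $\psi(\xi)>0$. As $\psi$ is affine in $\delta$, we can fix $\delta>0$ with $\psi(\xi)>0$. For small $\epsilon>0$, the function $\sigma+\epsilon\psi$ is convex on $B$, is at most $R^*$ on $\partial B$, and has Hessian determinant $\pi^2(1+\epsilon\delta+O(\epsilon^2))\ge\pi^2$. The comparison principle gives $R^*(\xi)\ge\sigma(\xi)+\epsilon\psi(\xi)>\sigma(\xi)$, a contradiction.

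So $Z$ contains all small circles centred at $\xi$, and is open. Hence $R^*=\sigma$, and Lemma \ref{legendre} gives $\lambda(\cA)=\pi^2\area(\Delta)$.
\end{proof}

\begin{theorem}\label{extremal}
Every lattice polygon $\Delta$ with non-empty interior is the Newton polygon of an irreducible normalized exact polynomial $P$ such that
\[\max V-\min V=2\pi m(P)=\cV(\Delta).\]
\end{theorem}

\begin{proof}
We keep the notation of the proof of Proposition \ref{sigma} and write $e_k=(p_k,q_k)$. Consider the rational curve
\[x(t)=\prod_k(t-\zeta_k)^{-q_k},\qquad y(t)=\prod_k(t-\zeta_k)^{p_k}.\]
Let $P$ be an irreducible equation of its image and $d$ the degree of the parametrization. The orders of $(x,y)$ at $\zeta_k$ are $Je_k$, so the Newton polygon of $P$ is a translate of $\Delta/d$. Along the curve we have $(u,v)=JL$ and $(d\arg x,d\arg y)=J\,dA$. By \eqref{eq:dW}, the pull-back of $\eta$ is $-\det(L,dA)=-dW$. Every cycle of the image has a non-zero multiple which lifts, so $P$ is exact, and $V$ pulls back to $-W$ up to a constant. After normalizing $P$, Theorems \ref{inegalites} and \ref{majoration} give
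\[\cV(\Delta)=W(0)-W(\infty)\le\max V-\min V\le2\pi m(P)\le\cV(\Delta/d)=\cV(\Delta)/d^2.\]
Hence $d=1$ and all these numbers are equal.
\end{proof}

Together with Proposition \ref{aire}, these two theorems prove the second theorem of the introduction.

\begin{example}
The bound $4v_3\area(\Delta)$ is reached by $1+X+Y$. The bound $v_8\area(\Delta)$ is reached by $1+iX+iY+XY$, for which $\pi m(P)=2D(i)$, see \cite[Section 5]{GM}. It is not enough to assume that the side roots have modulus 1: the Mahler measure of $X+X^{-1}+Y+Y^{-1}+k$ tends to infinity with $k$.
\end{example}

\section{Finiteness of exact polynomials}\label{s:finite}

Fix a lattice polygon $\Delta$ with non-empty interior. We show that exact polynomials cannot be deformed with fixed boundary coefficients, and then that they form a tame set.

\subsection{Rigidity}

Let $B$ be the affine space of polynomials with Newton polygon $\Delta$ and given coefficients on $\partial\Delta$. We write $\omega=\frac{dx}x\wedge\frac{dy}y$, so that $d\eta=-\im\omega$.

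\begin{proposition}\label{rigide}
Every $C^1$ path $s\mapsto P_s$ of irreducible exact polynomials in $B$ is constant.
\end{proposition}

\begin{proof}
Suppose not. After restricting the path, we may assume that its derivative $\dot P$ never vanishes. Let $Z\subset B$ be an irreducible subvariety of minimal dimension containing a subarc. No proper closed subvariety of $Z$ contains a subarc, so every non-empty Zariski open subset of $Z$ contains one. In particular the generic member of $Z$ is irreducible, since irreducibility is a Zariski constructible condition.

Take the smooth projective model of the generic curve and spread it out. We obtain a smooth Zariski open set $Z_0\subset Z$ and a smooth proper family $\mathcal C\to Z_0$ whose fibres are the curves $\widehat C$. We can arrange that the zeros and poles of the rational functions $x,y$ on $\mathcal C$ form a divisor $\mathcal I$ which is \'etale over $Z_0$. We restrict the path to a subarc in $Z_0$.

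We claim that $\omega$ is holomorphic on $\mathcal C$. Near a point of $\mathcal I$, take a local equation $\tau$ of $\mathcal I$ and write $x=\tau^pf$, $y=\tau^qg$ with $f,g$ invertible. Then
\[\omega=\frac{d\tau}\tau\wedge d\log(g^p/f^q)+d\log f\wedge d\log g.\]
On $\mathcal I$, the function $g^p/f^q=y^p/x^q$ is a fixed power of a root of a side polynomial. These roots do not vary in $B$, so it is locally constant on $\mathcal I$. Thus $\log(g^p/f^q)=c+\tau k$ with $c$ constant and $k$ holomorphic. The first term of $\omega$ equals $d\tau\wedge dk$, which proves the claim.

Fix $s$ and let $\widehat C$ be the fibre over $P_s$. Lift the tangent vector $\dot P$ locally to a vector field $\xi$ along $\widehat C$, and let $\alpha$ be the restriction of $i_\xi\omega$ to $\widehat C$. Since $\omega$ restricts to zero on the fibres, $\alpha$ does not depend on the lift. It is therefore a holomorphic 1-form on the compact curve $\widehat C$. If $\gamma_s$ is a family of loops in the fibres avoiding $\mathcal I$, Stokes' formula and exactness give
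\[0=\frac d{ds}\int_{\gamma_s}\eta=-\im\int_{\gamma_s}\alpha.\]
All the periods of $\alpha$ are real, so $\alpha=0$.

As $\omega$ is non-degenerate on $(\C^*)^2$, the image of $\xi$ in $(\C^*)^2$ is tangent to the curve $P_s=0$ at its smooth points. Differentiating the equation of the curve along $\xi$, we find that $\dot P$ vanishes on it. So $P_s$ divides $\dot P$. But $\dot P$ is supported in $\inter\Delta$, which contains no translate of $\Delta$. Hence $\dot P=0$, a contradiction.
\end{proof}

\subsection{From rigidity to finiteness}

We call a set \emph{definable} if it is definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}. We use two consequences of o-minimality, see \cite{vdD}. An infinite definable subset of $\R^N$ contains a non-constant $C^1$ path. In a definable family of finite sets, the cardinalities are bounded.

We also use \cite[Theorem 1.3]{CM}. For a globally subanalytic set $T$, let $\mathcal F(T)$ be the algebra generated by the globally subanalytic functions on $T$ and the logarithms of the positive ones. The theorem states that if $f\in\mathcal F(T\times\R)$ and $f(a,\cdot)$ is integrable for all $a\in T$, then $a\mapsto\int f(a,r)\,dr$ belongs to $\mathcal F(T)$. Semialgebraic functions are globally subanalytic, and the elements of $\mathcal F(T)$ are definable.

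\begin{lemma}\label{definissable}
The irreducible exact polynomials with Newton polygon $\Delta$ form a definable set.
\end{lemma}

\begin{proof}
The irreducible polynomials with Newton polygon $\Delta$ form a semialgebraic set, and the smooth loci $C_P$ of their zero sets form a semialgebraic family. By Hardt's triviality theorem \cite[Chapter 9]{vdD}, the base is a finite union of semialgebraic sets $T$ over which this family is semialgebraically trivial.

Fix such a set $T$. Choose finitely many semialgebraic loops generating the first homology of one fibre and transport them by the trivialization. We get semialgebraic families of loops $\gamma_j(P,\cdot):[0,1]\to C_P$, which generate $H_1(C_P)$ for every $P\in T$. Writing $\gamma_j=(x,y)$, the corresponding period of $\eta$ is
\[\int_0^1\Big(\log|y|\,\im\frac{\partial_rx}x-\log|x|\,\im\frac{\partial_ry}y\Big)\,dr.\]
We extend the integrand by zero outside $[0,1]$ and where the derivatives do not exist. It then belongs to $\mathcal F(T\times\R)$. It is integrable for each $P$, because a continuous semialgebraic function on $[0,1]$ is piecewise $C^1$ and piecewise monotonic. The periods are thus definable functions of $P$, and exactness means that they all vanish.
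\end{proof}

\begin{theorem}\label{finitude}
There is an integer $n(\Delta)$ such that, for every choice of coefficients on $\partial\Delta$, at most $n(\Delta)$ polynomials with Newton polygon $\Delta$ and these boundary coefficients are exact.
\end{theorem}

\begin{proof}
By Lemma \ref{definissable}, the sets of irreducible exact polynomials with given boundary coefficients form a definable family. By Proposition \ref{rigide}, none of them contains a non-constant $C^1$ path. They are therefore finite, with cardinality bounded in terms of $\Delta$.

Now let $Q$ be an irreducible factor of an exact polynomial $P$ with the given boundary coefficients. The Newton polygon of $Q$ is a Minkowski summand of $\Delta$, so there are finitely many possibilities for it up to translation. Each side polynomial of $Q$ divides the side polynomial of $P$ with the same outer normal. The number of choices for its roots is thus bounded in terms of $\Delta$. These roots determine the boundary coefficients of $Q$ up to a common scalar, and determine $Q$ itself up to a scalar if its polygon is a segment.

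By the irreducible case, the number of possible factors $Q$, up to scalars and monomials, is bounded in terms of $\Delta$. So is the number of factors of $P$. The factors and one corner term determine $P$, which proves the theorem.
\end{proof}

\section{$A$-polynomials}\label{s:A}

We end with two consequences for 3-manifolds with torus boundary. By \cite{CCGLS}, their $A$-polynomials are exact and have integer coefficients, and the roots of their side polynomials are roots of unity. In the first statement, polynomials are considered up to scalars, monomial factors and monomial transformations.

\begin{coro}
Fix $a>0$ and $k\ge1$. There are finitely many exact polynomials with $0<\area(\Delta)\le a$ whose side roots are $k$-th roots of unity. In particular, there are finitely many $A$-polynomials with $0<\area(\Delta)\le a$.
\end{coro}

\begin{proof}
There are finitely many lattice polygons with $0<\area(\Delta)\le a$, up to translations and $\SL_2(\mathbb Z)$, see \cite{LZ}. For each of them the hypothesis leaves finitely many boundary coefficients up to a scalar, and Theorem \ref{finitude} applies. For an $A$-polynomial with a given polygon, the side roots are roots of unity of bounded degree over $\mathbb Q$, hence of bounded order.
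\end{proof}

Let now $M$ be an oriented hyperbolic 3-manifold of finite volume with one cusp. Let $X_0$ be a component of its $\SL_2(\C)$-character variety containing a lift of the holonomy. Let $A_0$ be the corresponding normalized irreducible factor of the $A$-polynomial, written in terms of the eigenvalues $x,y$ of a peripheral basis, and let $\Delta_0$ be its Newton polygon.

\begin{coro}
If $X_0$ also contains a lift of the complex conjugate of the holonomy, then
\[\vol(M)\le2\pi m(A_0)\le\cV(\Delta_0)\le v_8\area(\Delta_0).\]
\end{coro}

\begin{proof}
Let $E$ be the double cover of $X_0$ given by a choice of the eigenvalues $(x,y)$. At the holonomy, $x$ is a local coordinate on $E$ and the deck involution is $x\mapsto x^{-1}$, see \cite{NZ}. So $E$ is irreducible and its image $\{A_0=0\}$ is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$. Hence $\Delta_0$ is centrally symmetric.

In these coordinates the volume of representations has differential $\pm2\eta$ on $E$, see \cite{NZ}, \cite[Section 4.5]{CCGLS} and \cite{Dun}. It takes the values $\vol(M)$ and $-\vol(M)$ at the holonomy and at its conjugate. Therefore $\max V-\min V\ge\vol(M)$, and in particular $\inter\Delta_0\ne\emptyset$. The first inequality is now \eqref{eq:GM}. The other two are Theorem \ref{majoration} and Proposition \ref{aire}.
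\end{proof}

\end{document}
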